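# Pastification and Separation of LTL Are Singly Exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of changing the direction of time in Linear Temporal Logic with Past (LTL). We prove that a formula with $n$ distinct subformulae can be pastified, freed of its past operators, or separated in the sense of Gabbay, with an output of size $2^{O(n\log n)}$ that has $2^{O(n)}$ distinct subformulae. The best previous bound for the pastification of $\mathrm{LTL}[\mathsf X,\mathsf U]$ was triply exponential. Both bounds are optimal as functions of $n$. In particular, we give cosafety formulae with $O(n)$ distinct subformulae whose pastifications have size at least $(n+1)!$.

**Keywords:** Temporal logics · LTL · Pastification · Separation · Succinctness.

## 1 Introduction

The cosafety properties of LTL have two standard descriptions. One is the pure future logic $\mathrm{LTL}[\mathsf X,\mathsf U]$. The other is $\mathsf F(\mathrm{pLTL})$, which consists of the formulae $\mathsf F\psi$ with $\psi$ pure past. The second has exponentially smaller deterministic automata in the worst case [10,14]. This motivates the *pastification problem*, that is, translating the first logic into the second.

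For $\mathrm{LTL}[\mathsf X,\mathsf F]$, Artale et al. [5] gave a singly exponential algorithm. Geatti, Mansutti and Montanari [12] proved it optimal, by showing that $\mathrm{LTL}[\mathsf F]$ can be exponentially more succinct than the fragment of $\mathsf F(\mathrm{pLTL})$ without *since*. They left open whether the triply exponential procedure of [10] for $\mathrm{LTL}[\mathsf X,\mathsf U]$ is optimal. The 2026 article [4] still reports triply exponential algorithms as the best available for full LTL. To our knowledge, no lower bound beyond $2^{\Omega(n)}$ was known, either for this problem or for the related problems of eliminating past operators and of separation [6,11,13,16].

We show that two of the three exponentials can be removed. Write $\mathrm{size}(\varphi)$ for the number of nodes in the syntax tree of $\varphi$, and $\mathrm{dag}(\varphi)\le\mathrm{size}(\varphi)$ for its number of distinct subformulae.

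**Theorem 1.** *Let $\varphi$ be an LTL formula, with any nesting of past and future operators, and let $n=\mathrm{dag}(\varphi)$. Each of the following exists with size $2^{O(n\log n)}$ and $2^{O(n)}$ distinct subformulae, and can be computed as a DAG in time $2^{O(n)}$:*

1. *a pure future formula that agrees with $\varphi$ at the first position of every finite or infinite trace;*
2. *a pure past formula that holds at the last position of a finite trace $\sigma$ if and only if $\sigma\models\varphi$;*
3. *a Boolean combination of pure past and pure future formulae that agrees with $\varphi$ at every position of every finite or infinite trace.*

Neither bound can be improved. The next two theorems hold both on finite and on infinite traces.

**Theorem 2.** *For every $n\ge1$ there is a formula $\Theta_n$ of $\mathrm{LTL}[\mathsf X,\mathsf U]$ with $\mathrm{dag}(\Theta_n)\in O(n)$ such that every equivalent formula of $\mathsf F(\mathrm{pLTL})$ has size at least $(n+1)!$.*

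**Theorem 3.** *For every $n\ge1$ there is a formula $\Psi_n$ of $\mathrm{LTL}[\mathsf F]$ with $\mathrm{size}(\Psi_n)\in O(n)$ such that every equivalent formula of $\mathsf F(\mathrm{pLTL})$ has at least $2^n$ distinct subformulae.*

Theorem 3 extends the lower bound of [12] to formulae with *since* and with shared subformulae. It follows from a classical automata argument. Our main contributions are Theorems 1 and 2.

**Corollary 1.** *For inputs with $n$ distinct subformulae, the worst-case optimal pastification of $\mathrm{LTL}[\mathsf X,\mathsf U]$ into $\mathsf F(\mathrm{pLTL})$ has $2^{\Theta(n)}$ distinct subformulae and size $2^{\Theta(n\log n)}$. The same bounds hold for each of the three translations of Theorem 1.*

One gap remains. If input and output are both measured as trees, as in [12], our results place the cost between $2^{\Omega(n)}$ and $2^{O(n\log n)}$. The cost is thus singly exponential in that measure too, but we do not determine the logarithmic factor, because $\Theta_n$ relies on sharing.

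To prove Theorem 1, we work with expressions that output *words* instead of truth values. We build an expression that outputs the input trace annotated with the values of all subformulae. The key fact is that one more temporal operator, past or future, multiplies the size of the expression only by a polynomial in its depth, and that this depth stays polynomial in $n$. To prove Theorem 2, we use traces with abortable blocks, which force a past formula to keep many disjoint parts of its syntax tree in reserve.

*Synopsis.* Section 2 fixes notation. Section 3 introduces the expressions, and Section 4 proves Theorem 1. Section 5 defines the language behind Theorem 2, which is proved in Section 6. Section 7 proves Theorem 3 and completes Corollary 1. Section 8 discusses related and future work.

## 2 Preliminaries

A *trace* is a non-empty finite or infinite word over $2^{AP}$, with positions numbered from $0$. Logarithms are in base 2.

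*Linear Temporal Logic with Past.* Formulae are given by
$$\varphi::=\top\mid\bot\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\mathsf X\varphi\mid\varphi\,\mathsf U\,\varphi\mid\mathsf Y\varphi\mid\varphi\,\mathsf S\,\varphi .$$
The formula $\mathsf X\alpha$ holds at $t$ if position $t+1$ exists and satisfies $\alpha$. The formula $\alpha\,\mathsf U\,\beta$ holds at $t$ if $\beta$ holds at some $t'\ge t$ and $\alpha$ holds throughout $[t,t')$. The operators $\mathsf Y$ and $\mathsf S$ are their mirror images, and $\mathsf F\alpha:=\top\,\mathsf U\,\alpha$.

We write $\sigma\models\varphi$ if $\varphi$ holds at position $0$. Equivalence of formulae refers to this relation, and $\mathcal L(\varphi)$ is the set of finite traces satisfying $\varphi$.

Passing to or from negation normal form with dual operators, as used in [12], changes size and dag by constant factors. It preserves the number of occurrences of atomic propositions, which is the quantity we bound in Theorem 2.

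*Fragments.* A formula is *pure future* if it avoids $\mathsf Y,\mathsf S$, and *pure past* if it avoids $\mathsf X,\mathsf U$. The logic $\mathrm{LTL}[O]$ consists of the formulae built from literals by $\wedge$, $\vee$ and the operators in $O$. A routine induction shows that a trace satisfies a formula of $\mathrm{LTL}[\mathsf X,\mathsf U]$ if and only if one of its non-empty finite prefixes does.

*Reversal.* The formula $\varphi^-$ is obtained from $\varphi$ by exchanging $\mathsf X$ with $\mathsf Y$ and $\mathsf U$ with $\mathsf S$. For a finite trace $\sigma$ with reverse $\sigma^-$, the formula $\varphi$ holds at a position of $\sigma$ if and only if $\varphi^-$ holds at the corresponding position of $\sigma^-$.

## 3 A calculus of trace expressions

### 3.1 The calculus

Let $\Gamma$ be a finite set of *labels*. *Expressions* are given by
$$E::=\varepsilon\mid g\mid[\gamma]E\mid\mathsf XE\mid E\cdot E\mid\mathrm{Iter}(\gamma,E),$$
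where $g\in\Gamma$ and the *guard* $\gamma$ is a pure future formula. At a position $t$ of a trace, $E$ has a *value* $E(t)$, which is a word over $\Gamma$:

- $\varepsilon$ and $g$ denote themselves, and $(E\cdot F)(t)=E(t)F(t)$.
- $([\gamma]E)(t)$ is $E(t)$ if $\gamma$ holds at $t$, and is empty otherwise.
- $(\mathsf XE)(t)$ is $E(t+1)$, and is empty if $t$ is the last position.
- $\mathrm{Iter}(\gamma,E)(t)=E(t)E(t+1)\cdots E(t')$, where $t'\ge t$ is the first position satisfying $\gamma$. If there is none, the product runs over all positions from $t$ on.

On infinite traces a value may be longer than $\omega$. All our statements concern only values of length at most $\omega$. Inductions on expressions respect this restriction, since such a value is concatenated from factors of length at most $\omega$.

We use four measures:

- $\mathrm{size}(E)$ is the number of nodes of $E$, including those of its guards.
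- $\mathrm{dag}(E)$ is the number of distinct subexpressions and subformulae of guards.
- $d(E)$ is the largest number of concatenation and Iter nodes on a branch.
- $\iota(E)$ is the largest number of Iter nodes on a branch.

Every node lies in at most $d(E)$ subexpressions rooted at a concatenation or Iter node. Summing over the occurrences $N$ of these subexpressions gives
$$\textstyle\sum_N\mathrm{size}(N)\le d(E)\cdot\mathrm{size}(E).\tag{1}$$

For $P\subseteq\Gamma$, the following pure future formula $\mathrm{ex}_P(E)$ holds at $t$ exactly when $E(t)$ contains a label of $P$. We let $\mathrm{ex}_P(\varepsilon)=\bot$, and let $\mathrm{ex}_P(g)$ be $\top$ if $g\in P$ and $\bot$ otherwise. The remaining cases are
$$\begin{aligned}
\mathrm{ex}_P([\gamma]E)&=\gamma\wedge\mathrm{ex}_P(E), &\mathrm{ex}_P(E\cdot F)&=\mathrm{ex}_P(E)\vee\mathrm{ex}_P(F),\\
\mathrm{ex}_P(\mathsf XE)&=\mathsf X\,\mathrm{ex}_P(E), &\mathrm{ex}_P(\mathrm{Iter}(\gamma,E))&=\neg\gamma\ \mathsf U\ \mathrm{ex}_P(E).
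\end{aligned}$$
Its size is at most $2\,\mathrm{size}(E)$.

### 3.2 Closure under look-ups

A *typing* designates some labels as *signals* and gives each signal a *type* in $\{0,1\}$. Fix a typing, and let $\mathrm{sig}(E):=\mathrm{ex}_P(E)$, where $P$ is the set of signals.

The *head* of a word is the prefix formed by the positions with no signal strictly to their left. Its *tail* is the suffix formed by the positions with no signal strictly to their right.

**Lemma 1.** *For every $E$ there are expressions $\mathrm{Hd}(E)$ and $\mathrm{Tl}(E)$ whose values are the head and the tail of the value of $E$. They have the same $d$ and $\iota$ as $E$, and size $O((d(E)+1)\,\mathrm{size}(E))$.*

*Proof.* Both operations fix $\varepsilon$ and $g$, and commute with $[\gamma]$ and $\mathsf X$. Writing $I=\mathrm{Iter}(\gamma,E)$, set
$$\begin{aligned}
\mathrm{Hd}(E\cdot F)&=\mathrm{Hd}(E)\cdot[\neg\mathrm{sig}(E)]\mathrm{Hd}(F), &\mathrm{Hd}(I)&=\mathrm{Iter}(\gamma\vee\mathrm{sig}(E),\ \mathrm{Hd}(E)),\\
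\mathrm{Tl}(E\cdot F)&=[\neg\mathrm{sig}(F)]\mathrm{Tl}(E)\cdot\mathrm{Tl}(F), &\mathrm{Tl}(I)&=\mathrm{Iter}(\gamma,\ [\gamma\vee\neg\mathsf X\,\mathrm{sig}(I)]\mathrm{Tl}(E)).
\end{aligned}$$
The head of a product consists of the heads of the factors that have no signal in an earlier factor. The tail consists of the tails of the factors that have no signal in a later factor. The equations say exactly this. For $\mathrm{Tl}(I)$, note that when $\gamma$ fails at $t$, the factors after $E(t)$ form $(\mathsf XI)(t)$.

Each concatenation or Iter node $N$ contributes new guard material of size $O(\mathrm{size}(N))$, so the size bound follows from (1). ∎

Let $P_r$ be the set of signals of type $r$, and put
$$\mathrm{fst}_r(E):=\mathrm{ex}_{P_r}(\mathrm{Hd}(E)),\qquad\mathrm{lst}_r(E):=\mathrm{ex}_{P_r}(\mathrm{Tl}(E)).$$
These formulae say that the first, respectively last, signal of the value exists and has type $r$. They have size $O((d(E)+1)\,\mathrm{size}(E))$.

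The *forward look-up with default $r$* maps a word over $\Gamma$ to a word over $\Gamma\times\{0,1\}$. It pairs each label with the type of the nearest signal strictly to its right, or with $r$ if there is none. The *backward look-up* does the same towards the left.

**Lemma 2.** *There is a constant $c$ with the following property. For every expression $E$, typing, direction and default, there is an expression $E'$ whose value is the look-up of the value of $E$, and*
$$\begin{aligned}
\mathrm{size}(E')&\le c\,(d(E)+1)^2\,\mathrm{size}(E), &\mathrm{dag}(E')&\le c\cdot\mathrm{dag}(E),\\
d(E')&\le d(E)+\iota(E)+\log\mathrm{size}(E)+4, &\iota(E')&\le\iota(E)+1 .
\end{aligned}$$

*Proof.* Let $E^r$ be $E$ with every label $g$ replaced by $(g,r)$. The forward look-up depends on the default only in the tail, and the backward look-up only in the head. We construct expressions $\mathrm{Fw}(E)$ and $\mathrm{Bw}(E)$ for the remaining parts. Then $E'$ is $\mathrm{Fw}(E)\cdot\mathrm{Tl}(E)^r$ or $\mathrm{Hd}(E)^r\cdot\mathrm{Bw}(E)$.

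Both operations send $\varepsilon$ and $g$ to $\varepsilon$, and commute with $[\gamma]$ and $\mathsf X$. Below, $I=\mathrm{Iter}(\gamma,E)$ and products range over $r\in\{0,1\}$:
$$\begin{aligned}
\mathrm{Fw}(E\cdot F)&=\mathrm{Fw}(E)\cdot J\cdot\mathrm{Fw}(F), &J&=\textstyle\prod_r[\mathrm{fst}_r(F)]\,\mathrm{Tl}(E)^r,\\
\mathrm{Fw}(I)&=\mathrm{Iter}(\gamma,\ \mathrm{Fw}(E)\cdot J), &J&=\textstyle\prod_r[\neg\gamma\wedge\mathsf X\,\mathrm{fst}_r(I)]\,\mathrm{Tl}(E)^r,\\
\mathrm{Bw}(E\cdot F)&=\mathrm{Bw}(E)\cdot J\cdot\mathrm{Bw}(F), &J&=\textstyle\prod_r[\mathrm{lst}_r(E)]\,\mathrm{Hd}(F)^r,\\
\mathrm{Bw}(I)&=\mathrm{Iter}(\gamma,\ \mathrm{Bw}(E)\cdot J), &J&=\textstyle\prod_r[\neg\gamma\wedge\mathrm{lst}_r(E)]\,\mathsf X\,\mathrm{Hd}(I)^r .
\end{aligned}$$
We call the expressions $J$ *junctions*. In the two triple products, the junction is bracketed with the operand that comes from the *smaller* of $E$ and $F$. Ties are broken to the left.

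*Correctness.* Consider a factor $u$ of a finite or infinite product, and let $w$ be the product of the later factors.

In the forward direction, the positions of $u$ outside its tail find their signal inside $u$, and $\mathrm{Fw}$ outputs them by induction. The positions in the tail of $u$ have a signal to their right exactly when $w$ contains a signal. In that case they all receive the type of the first signal of $w$, and the junction outputs them.

In the backward direction, consider the positions whose nearest signal to the left lies in $u$. If $u$ has no signal, there are none. Otherwise they are the positions of $u$ outside its head, followed by the head of $w$. The former are output by $\mathrm{Bw}$. The latter receive the type of the last signal of $u$ and are output by the junction. (If $u$ has infinitely many signals, then $w$ is empty.)

In both directions, every required position is output once, and in order.

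*Size.* By Lemma 1, the junction created at a node $N$ has size $O((d(E)+1)\,\mathrm{size}(N))$. Apply (1).

*Distinct subexpressions.* Each distinct subexpression $N$ of $E$ gives rise to boundedly many new nodes. They are the top nodes of $\mathrm{sig}(N)$, $\mathrm{Hd}(N)$ and $\mathrm{Tl}(N)$, of their relabelled copies, of $\mathrm{fst}_r(N)$ and $\mathrm{lst}_r(N)$, and of $\mathrm{Fw}(N)$ or $\mathrm{Bw}(N)$ with its junction. Old guards are reused unchanged.

*Depth.* A branch of $\mathrm{Fw}(E)$ or $\mathrm{Bw}(E)$ follows a branch of $E$ and enters at most one junction. Inside the junction it continues in a head or tail expression, where it gains no further depth. Compared with the branch of $E$, it gains:

- one node at each Iter, hence at most $\iota(E)$ nodes;
- one node at each step into a smaller operand, hence at most $\log\mathrm{size}(E)$ nodes, since such a step at least halves the size;
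- at most three nodes on entering the junction, of which at most one is an Iter.

The outermost concatenation of $E'$ adds one more node. ∎

## 4 Theorem 1: a singly exponential translation

Let $n=\mathrm{dag}(\varphi)\ge2$, and let $AP$ consist of the propositions in $\varphi$. For $a\subseteq AP$, let $\chi_a$ be the conjunction of literals describing the letter $a$. Start from
$$E_0:=\mathrm{Iter}\Big(\bot,\ \prod_{a\subseteq AP}[\chi_a]\,a\Big),$$
with a balanced product. Its value at $t$ is the suffix of the trace from $t$. It has size $2^{O(n)}$, and satisfies $d(E_0)\le n+1$ and $\iota(E_0)=1$.

*Annotating the trace.* We process the distinct subformulae $\theta$ of $\varphi$ bottom-up, and extend each label with the truth value of $\theta$. For a Boolean connective this is a renaming of labels, which increases none of our measures. For a temporal operator we apply Lemma 2 with default $0$, as follows.

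- If $\theta=\mathsf X\alpha$, every label is a signal whose type is the value of $\alpha$. The forward look-up gives the value of $\theta$.
- If $\theta=\alpha\,\mathsf U\,\beta$, a label has type $1$ if $\beta$ holds, has type $0$ if neither $\alpha$ nor $\beta$ holds, and is otherwise not a signal. The forward look-up gives the value $x$ of $\mathsf X\theta$. The value of $\theta$ is then $\beta\vee(\alpha\wedge x)$.
- For $\mathsf Y$ and $\mathsf S$ we use the same typings with the backward look-up.

We call the bit produced by the look-up the *look-up bit* of $\theta$, and keep it in the label. The value of the final expression $E$ at position $0$ is the trace annotated with the true values of all subformulae.

*Bounding the result.* Let $s_k,d_k,\iota_k$ be the size and the two depths after $k\le n$ look-ups. Lemma 2 gives $\iota_k\le k+1$ and
$$\log s_k\le O(n)+2\sum_{j<k}\log(d_j+1),\qquad d_k\le n+1+\sum_{j<k}(\log s_j+j+5).$$
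Suppose that $d_j<Cn^3$ for all $j<k$. Then $\log s_j=O(n\log(Cn))$ for $j\le k$, and so $d_k=O(n^2\log(Cn))$, with implied constants independent of $C$. For a large enough absolute constant $C$, this gives $d_k<Cn^3$.

By induction, $d(E)=O(n^3)$ and $\mathrm{size}(E)=2^{O(n\log n)}$. Moreover, $\mathrm{dag}(E)\le c^n\,\mathrm{dag}(E_0)=2^{O(n)}$. Every step can be performed on DAGs in polynomial time, storing sizes in binary.

Now let $P$ be any set of labels. Give type $1$ to the labels in $P$ and type $0$ to all others. Then $\mathrm{fst}_1(E)$ says that the first label is in $P$. On finite traces, $\mathrm{lst}_1(E)$ says the same of the last label. Both formulae are pure future and satisfy the bounds of Theorem 1.

*Item 1.* Take the formula saying that the first label makes $\varphi$ true.

*Item 2.* Apply the construction to $\varphi^-$, and take the formula $\chi$ saying that the last label makes $\varphi^-$ true. The pure past formula $\chi^-$ holds at the last position of $\sigma$ exactly when $\sigma^-\models\chi$. This means that $\varphi^-$ holds at the last position of $\sigma^-$, that is, $\sigma\models\varphi$.

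*Item 3.* Let $b$ assign a bit to each temporal subformula of $\varphi$. Call such a subformula *future* or *past* according to its outermost operator. We define two formulae, to be evaluated at a position $t$.

- The pure future formula $\chi_b$ annotates the suffix from $t$, using default $b(\theta)$ for past $\theta$ and default $0$ for future $\theta$. It says that the first label makes $\varphi$ true and has look-up bit $b(\theta)$ for every future $\theta$.
- The pure past formula $\pi_b$ is obtained by the mirrored construction. It annotates the prefix up to $t$, using default $b(\theta)$ for future $\theta$ and default $0$ for past $\theta$. It says that the last label has look-up bit $b(\theta)$ for every past $\theta$.

Suppose that both annotations are correct on the subformulae processed before a future subformula $\theta$. Then the suffix annotation is correct on $\theta$. So it agrees with $b(\theta)$ at $t$ if and only if $b(\theta)$ is the true look-up bit at $t$. In that case the prefix annotation is correct on $\theta$ too, because a position $j\le t$ with no signal in $(j,t]$ has the same look-up bit as $t$. The argument for past $\theta$ is symmetric.

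By induction, $\pi_b\wedge\chi_b$ holds at $t$ exactly when $b$ lists the true look-up bits at $t$ and $\varphi$ holds at $t$. The required formula is $\bigvee_b(\pi_b\wedge\chi_b)$, which has at most $2^n$ disjuncts. This proves Theorem 1. ∎

If $\varphi\in\mathrm{LTL}[\mathsf X,\mathsf U]$ and $\psi$ is given by Item 2, then $\mathsf F\psi$ says that some finite prefix satisfies $\varphi$. It is therefore equivalent to $\varphi$, on finite and on infinite traces. This gives the upper bounds in Corollary 1.

## 5 A problematic cosafety language for $\mathsf F(\mathrm{pLTL})$

Fix $n\ge1$. We use two kinds of propositions:

- for each *name* $k\in[1,n]$, the two *$k$-marks* $c_k$ (commit) and $a_k$ (abort);
- the *brackets* $z_h^0,z_h^1,\bar z_h$ for $0\le h<n$, and $v_h,\bar v_h$ for $1\le h\le n$.

In this section and the next, words are finite. Their letters are the empty set or singletons, and we identify a singleton with its element.

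*Commits and aborts.* Every position is *$0$-live*. An occurrence of a $k$-mark is *effective* if its position is $(k-1)$-live. A position is *$k$-live* if it is $(k-1)$-live and the first effective $k$-mark at or after it, if there is one, is a commit. The *content* of a word is the sequence of brackets at its $n$-live positions.

For $A\subseteq[1,n]$, an *$A$-word* is a word in which all effective marks have names in $A$ and, for each name, the first effective mark (if any) is a commit.

**Lemma 3.**

1. *If $u$ and $w$ are $A$-words, then so is $uw$, and its content is the concatenation of their contents.*
2. *If $w$ is an $A$-word and $k\notin A$, then $c_kwa_k$ is an $A'$-word with empty content, where $A'=\{k\}\cup(A\cap[1,k))$.*

*Proof.* (1) Liveness in $w$ does not depend on what precedes it. By induction on $k$, appending $w$ does not change $k$-liveness in $u$ either, since the first effective $k$-mark of $w$ is absent or is a commit.

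(2) For $j<k$, both added positions are $j$-live, and $j$-liveness in $w$ is unchanged. Thus the effective $k$-marks are exactly the two added letters. Hence only the first position is $k$-live. It follows that no mark with a larger name is effective and that the content is empty. ∎

*Items.* We define well-bracketed words called *items*, each of which is either *hot* or *cold*.

- A *$Z_h$-item with tag $r\in\{0,1\}$* consists of $z_h^r$, a sequence of $V_h$-items, and $\bar z_h$. It is hot if none of these $V_h$-items is hot. There are no $V_0$-items.
- For $h\ge1$, a *$V_h$-item* consists of $v_h$, a sequence of $Z_{h-1}$-items, and $\bar v_h$. It is hot if the sequence contains a hot item with tag $0$ and a hot item with tag $1$.

*The formulae.* Put $\ell_0:=\top$ and
$$\ell_k:=\ell_{k-1}\wedge\neg\big(\neg(\ell_{k-1}\wedge c_k)\ \mathsf U\ (\ell_{k-1}\wedge a_k)\big).$$
The formula $\ell_k$ defines the $k$-live positions. For a bracket $b$, write $\langle b\rangle:=b\wedge\ell_n$. Put $\zeta_0^r:=\langle z_0^r\rangle$ and, for $h\ge1$,
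$$\eta_h:=\langle v_h\rangle\wedge\bigwedge_{r\in\{0,1\}}\big(\neg\langle\bar v_h\rangle\ \mathsf U\ \zeta_{h-1}^r\big),\qquad\zeta_h^r:=\langle z_h^r\rangle\wedge\neg\big(\neg\langle\bar z_h\rangle\ \mathsf U\ \eta_h\big).$$
Finally, let $\Phi_n:=\mathsf F\eta_n$, so that $\mathrm{dag}(\Phi_n)\in O(n)$.

Suppose that the content of a word is a sequence of $V_n$-items. By induction on $h$, the formulae $\eta_h$ and $\zeta_h^r$ hold exactly at the opening brackets of the corresponding hot items of the content. So the word satisfies $\Phi_n$ if and only if one of its $V_n$-items is hot.

To obtain a cosafety formula, we add an end marker $\#$. For each subformula $\theta$ of $\Phi_n$, we define formulae $\theta^{\mathrm t}$ and $\theta^{\mathrm f}$ of $\mathrm{LTL}[\mathsf X,\mathsf U]$. They say that $\theta$ is true, respectively false, in the part of the trace before the first $\#$. The Boolean cases follow De Morgan's laws, and
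$$(\alpha\,\mathsf U\,\beta)^{\mathrm t}:=(\neg\#\wedge\alpha^{\mathrm t})\ \mathsf U\ (\neg\#\wedge\beta^{\mathrm t}),\qquad(\alpha\,\mathsf U\,\beta)^{\mathrm f}:=\beta^{\mathrm f}\ \mathsf U\ \big(\#\vee(\alpha^{\mathrm f}\wedge\beta^{\mathrm f})\big).$$
Let $\Theta_n:=(\neg\#\ \mathsf U\ \#)\wedge\Phi_n^{\mathrm t}$. It has $O(n)$ distinct subformulae, and no trace without $\#$ satisfies it. If $w$ is non-empty and has no $\#$, then a trace beginning with $w\#$ satisfies $\Theta_n$ if and only if $w\models\Phi_n$.

## 6 Theorem 2: a factorial lower bound

Fix a number $m$. Throughout Sections 6.1 and 6.2, a *formula* is a pure past formula of size at most $m$ over the propositions of Section 5, viewed as a tree. Its *weight* is its number of occurrences of atomic propositions. None of our bounds depends on $m$.

### 6.1 Setting up states, alarms and monitors

A *state* of a formula is an arbitrary assignment of truth values to its nodes. Reading a letter from a state $q$ gives a new state $q'$, computed bottom-up. Leaves and Boolean nodes are evaluated as usual, and
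$$q'(\mathsf Y\alpha)=q(\alpha),\qquad q'(\alpha\,\mathsf S\,\beta)=q'(\beta)\vee\big(q'(\alpha)\wedge q(\alpha\,\mathsf S\,\beta)\big).$$
We write $q\cdot w$ for the state reached by reading $w$. Starting from the all-false state, this computes the usual semantics. Every subformula evolves independently of the nodes outside it.

A node *stays $b$ along $w$ from $q$* if it has value $b$ in $q\cdot w'$ for every non-empty prefix $w'$ of $w$. We write $u\approx w$ if $u$ and $w$ act identically on all states of all formulae. This is a congruence of finite index.

For an item kind $K$ (some $Z_h$ or $V_h$), let $N(K,A)$ be the set of $A$-words whose content is a possibly empty sequence of cold $K$-items. By Lemma 3, it is a monoid.

**Lemma 4.** *There is a non-empty word $e=e(K,A)$ in $N(K,A)$ such that $exe\approx e$ for all $x\in N(K,A)$. In particular, $ee\approx e$.*

*Proof.* We first show that $u^m\approx u^{m+1}$ for every word $u$. Once the values of the proper descendants of a node are fixed by $u$, each further copy of $u$ acts on that node by the same map. This map is constant or the identity, so after one more copy the value of the node is fixed as well. Induction on the height of the node proves the claim.

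Hence the finite monoid $M=N(K,A)/{\approx}$ has no non-trivial subgroup. Take a non-empty word whose class is in the minimal ideal of $M$, and let $e$ be its $m$-th power. We use the standard fact that if $e$ is an idempotent in the minimal ideal of a finite monoid $M$, then $eMe$ is a group [18]. Here this group must be trivial. ∎

**Lemma 5.** *Let $e=e(K,A)$, and let $q$ be a state with $q\cdot e=q$. Let $s$ be a word, and let $\mu$ be a node at which $q$ and $q':=q\cdot se$ differ, while they agree on all its proper descendants. Then $\mu=\alpha\,\mathsf S\,\beta$, and from $q$:*

1. *$\alpha$ stays true and $\beta$ stays false along every word of $N(K,A)$;*
2. *along $se$, either $\alpha$ does not stay true or $\beta$ does not stay false.*

*Proof.* Let $x\in N(K,A)$, and read $exe$ from $q$ and from $q'$. The two runs return to $q$ and $q'$, so they differ at $\mu$ at the end. They agree on the proper descendants of $\mu$ throughout.

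If $\mu$ were not a *since* node, the runs would agree on $\mu$ from the first letter on. If $\alpha$ were ever false or $\beta$ ever true, they would agree on $\mu$ from that moment on. As $q\cdot e=q$, this proves (1). If (2) failed, then $\mu$ would keep its value along $se$. ∎

For a tag $r$, let
$$s^r(h,A):=z_h^r\cdot e(V_h,A)\cdot\bar z_h .$$
This is an $A$-word whose content is a single hot $Z_h$-item. We consider two ways in which a formula can be sensitive to hot items.

- A formula is an *$(h,A)$-alarm* if there are a state $q$, a value $b$ and a tag $r$ such that, from $q$, the root stays $b$ along every word of $N(Z_h,A)$, but not along $s^r(h,A)\,e(Z_h,A)$.
- For $h\ge1$, let $f=e(V_h,A)$. A formula is an *$(h,A)$-monitor* if it has a state $p$ such that $p\cdot f=p$, and $p\cdot xf\ne p$ for every $A$-word $x$ whose content is a sequence of $V_h$-items containing a hot one.

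When Lemma 5 is applied with $K=Z_h$ and $s=s^r(h,A)$, it shows that a child of $\mu$ is an $(h,A)$-alarm.

**Lemma 6.** *Every $(0,A)$-alarm has weight at least $1$. For $h\ge1$, every $(h,A)$-alarm is an $(h,A)$-monitor.*

*Proof.* The run of a formula of weight $0$ depends only on the length of the word. Since $N(Z_0,A)$ contains words of every length, namely the powers of the letter $\emptyset$, such a formula is not an alarm.

Now let $h\ge1$, and let $q,b,r$ witness the alarm. Put $e=e(Z_h,A)$, $f=e(V_h,A)$ and $p=q\cdot z_h^rf$, so that $p\cdot f=p$. Suppose that $p\cdot xf=p$ for some $x$ as in the definition of a monitor.

The word $z_h^rfxf\bar z_he$ belongs to $N(Z_h,A)$, because the hot item in $x$ makes the enclosing $Z_h$-item cold. So the root stays $b$ along this word from $q$. Deleting the loop $xf$ at $p$ shows that it stays $b$ along $z_h^rf\bar z_he=s^r(h,A)\,e$, a contradiction. ∎

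### 6.2 Monitors have factorial weight

The next lemma exploits the two tags to cut a formula into two heavy parts.

**Lemma 7.** *Let $h\ge1$, and suppose that all $(h-1,B)$-alarms have weight at least $W$. Put*
$$e=e(Z_{h-1},B),\qquad f=e(V_h,B),\qquad s^r=s^r(h-1,B),\qquad y=v_h\,e\,s^1e\,s^0e\,\bar v_h .$$
*Let $\psi$ have a state $p$ with $p\cdot f=p$ and $p\cdot yf\neq p$. Then $\psi$ has a node $\lambda$ such that:*

1. *from $p\cdot v_he$, the node $\lambda$ keeps its value along every word of $N(Z_{h-1},B)$;*
2. *the subformula at $\lambda$ and the remainder of $\psi$ both have weight at least $W$.*

*Proof.* Let $q_0=p\cdot v_he$, $q_1=q_0\cdot s^1e$ and $q_2=q_1\cdot s^0e$. All three states are fixed by $e$.

Deleting either $s^1e$ or $s^0e$ from $y$ gives a word $x\in N(V_h,B)$, and for such a word $p\cdot xf=p\cdot fxf=p$. Since $p\cdot yf\ne p$, it follows that $q_0\ne q_1$ and $q_1\ne q_2$.

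Choose a lowest node $\mu$ at which $q_0$ differs from $q_0\cdot s^0e$ or from $q_0\cdot s^1e$. Then $q_0$, $q_1$ and $q_2$ agree on the proper descendants of $\mu$. By Lemma 5, $\mu=\alpha\,\mathsf S\,\beta$, and from each of these three states $\alpha$ stays true and $\beta$ stays false along every word of $N(Z_{h-1},B)$. In particular, $\alpha$, $\beta$ and $\mu$ all satisfy (1).

Call a child of $\mu$ *loud* if it leaves its value along $s^0e$ or $s^1e$ from $q_0$. A loud child is an $(h-1,B)$-alarm, and by Lemma 5 at least one child is loud.

*Case 1: both children are loud.* Take $\lambda=\alpha$. The remainder of $\psi$ contains $\beta$, so (2) holds.

*Case 2: exactly one child is loud.* Take $\lambda=\mu$. Its subformula contains an alarm, so it has weight at least $W$.

Along $s^1es^0e$ from $q_0$, either $\alpha$ stays true or $\beta$ stays false. In the first case $\mu$ can only rise, and in the second it can only fall. So $\mu$ changes value at most once. Hence there is $i\in\{0,1\}$ such that $\mu$ has a constant value $b$ on the whole run from $q_i$ to $q_{i+1}$, endpoints included. These two states agree on the subformula at $\mu$, so they differ outside it.

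Let $\psi'$ be $\psi$ with $\mu$ replaced by the constant $b$. From $q_i$, the runs of $\psi'$ on $e$ and on $s^{1-i}e$ are restrictions of the runs of $\psi$. So the restriction of $q_i$ is fixed by $e$ and is not fixed by $s^{1-i}e$. By Lemma 5, some subformula of $\psi'$ is an $(h-1,B)$-alarm. Thus the remainder of $\psi$ has weight at least $W$. ∎

We now use aborts to make one such cut for each available name.

**Lemma 8.** *If $|A|=h\ge1$, then every $(h,A)$-monitor has weight at least $(h+1)!$.*

*Proof.* We argue by induction on $h$. By Lemma 6 and the induction hypothesis, every $(h-1,B)$-alarm with $|B|=h-1$ has weight at least $h!$.

Let $\psi$ be an $(h,A)$-monitor, witnessed by the state $p$. Write $A=\{k_1>\dots>k_h\}$ and $B_i=A\setminus\{k_i\}$. Let $e_i,f_i,y_i$ be the words of Lemma 7 for $B=B_i$. Define
$$u_i:=c_{k_i}\,\bar v_h\,f_i,\qquad p_1:=p\cdot v_hu_1,\qquad p_{i+1}:=p_i\cdot v_he_iu_{i+1}.$$

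*Claim 1. We have $p_i\cdot f_i=p_i$ and $p_i\cdot y_if_i\ne p_i$.*

The equality holds because $u_i$ ends with $f_i$. For the inequality, let $f=e(V_h,A)$. We have $p_i=p\cdot x$ for a word $x\in N(V_h,A)$, so $p_i\cdot f=p\cdot fxf=p$. On the other hand, the content of $y_i$ is a hot item, so $p_i\cdot y_if_if\ne p$ by the definition of a monitor.

*Claim 2. Let $j<i$, and let $w$ be a $B_i$-word. The word $u_{j+1}v_he_{j+1}\cdots u_i$, which leads from $p_j\cdot v_he_j$ to $p_i$, followed by $w$, is a prefix of a word of $N(Z_{h-1},B_j)$.*

Put $w_i:=u_i\,w\,a_{k_i}$, and $w_l:=u_l\,v_he_l\,w_{l+1}\,a_{k_l}$ for $l=i-1,\dots,j+1$. By downward induction, $w_l$ consists of $c_{k_l}$, a $B_l$-word, and $a_{k_l}$. Indeed, given this form, Lemma 3 shows that $w_l$ is an $(A\cap[1,k_l])$-word with empty content, and $A\cap[1,k_l]\subseteq B_{l-1}$. In particular, $w_{j+1}$ belongs to $N(Z_{h-1},B_j)$, and it has the required prefix.

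We now choose nodes $\lambda_1,\dots,\lambda_h$ of $\psi$, one after the other, so that
$$\text{from }p_j\cdot v_he_j,\text{ the node }\lambda_j\text{ keeps its value along every word of }N(Z_{h-1},B_j).\tag{2}$$

Suppose that $\lambda_1,\dots,\lambda_{i-1}$ have been chosen. Cutting the edges above these nodes divides $\psi$ into $i$ *pieces*. We view each piece as a formula, by replacing every cut node attached below it with the constant equal to the value of that node in $p_i$.

By (2) and Claim 2, all cut nodes keep their values along every $B_i$-word from $p_i$. On such words, each piece therefore runs exactly as it does inside $\psi$.

By Claim 1, the restriction of $p_i$ to some piece is fixed by $f_i$ but not by $y_if_i$. Apply Lemma 7 to that piece, with $W=h!$. It gives a node $\lambda_i$ that cuts the piece into two pieces of weight at least $h!$. This node satisfies (2) in $\psi$ as well, because $v_he_ix$ is a $B_i$-word for every $x\in N(Z_{h-1},B_i)$.

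The first step splits $\psi$ into two pieces of weight at least $h!$, and every later step replaces one piece by two such pieces. After $h$ steps there are $h+1$ disjoint pieces, each of weight at least $h!$. ∎

### 6.3 From monitors to pastification

Say that a pure past formula *determines* a language $L$ if it has a state $q$, giving equal values to equal subformulae, such that for non-empty $w$ the state $q\cdot w$ determines whether $w\in L$.

**Lemma 9.** *Every pure past formula that determines $\mathcal L(\Phi_n)$, on the words of Section 5, has weight at least $(n+1)!$.*

*Proof.* Replace by $\bot$ all propositions other than marks and brackets, and let $m$ be the size of the formula. Put $A=[1,n]$, $f=e(V_n,A)$ and $p=q\cdot f$.

The word $f$ violates $\Phi_n$. The word $fxf$ satisfies it whenever $x$ is as in the definition of a monitor. So $p\cdot xf\ne p$, and the formula is an $(n,A)$-monitor. Apply Lemma 8. ∎

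*Proof of Theorem 2.* Suppose that $\mathsf F\psi$ is equivalent to $\Theta_n$, and let $w$ be a non-empty word without $\#$. Neither $w$ nor $w\emptyset^\omega$ satisfies $\Theta_n$. So, under either semantics, $\psi$ is false at all positions of $w$.

Consequently, the state of $\psi$ after $w$ determines whether $w\#$, respectively $w\#\emptyset^\omega$, satisfies $\mathsf F\psi$. That is, it determines whether $w\models\Phi_n$. Lemma 9 concludes the proof. ∎

## 7 Theorem 3: how far the automata method goes

Let $\Psi_n$ be the reversed formula of [12]:
$$\Psi_n:=\mathsf F\Big(\tilde q\wedge\bigwedge_{i=1}^n\big((q_i\wedge\mathsf F(\tilde p\wedge p_i))\vee(\neg q_i\wedge\mathsf F(\tilde p\wedge\neg p_i))\big)\Big).$$

*Proof of Theorem 3.* For $I\subseteq[1,n]$, let $Q_I=\{\tilde q\}\cup\{q_i:i\in I\}$ and $P_I=\{\tilde p\}\cup\{p_i:i\in I\}$. For a family $\mathcal I$ of such sets, let $w_{\mathcal I}$ be the letter $\emptyset$ followed by the letters $Q_I$ with $I\in\mathcal I$.

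The word $w_{\mathcal I}$ violates $\Psi_n$, and $w_{\mathcal I}P_I$ satisfies $\Psi_n$ if and only if $I\in\mathcal I$. Both facts remain true after appending $\emptyset^\omega$.

If $\mathsf F\psi$ is equivalent to $\Psi_n$, then $\psi$ is false throughout $w_{\mathcal I}$. So the values of the distinct subformulae of $\psi$ at the end of $w_{\mathcal I}$ determine $\mathcal I$. There are $2^{2^n}$ families, and hence $\mathrm{dag}(\psi)\ge2^n$. ∎

The same count applies to every pure past formula that determines $\mathcal L(\Psi_n)$. By Theorem 1, an argument that bounds the number of distinct subformulae cannot go beyond $2^{O(n)}$. This is why Theorem 2 needs the tree structure of formulae.

*Proof of Corollary 1.* The upper bounds were proved in Section 4. The lower bounds for pastification are Theorems 2 and 3.

For the translations of Theorem 1, let $\varphi$ be $\Phi_n$ or $\Psi_n$. By Lemma 9 and the count above, it suffices to extract from the output a pure past formula that is no larger and determines $\mathcal L(\varphi)$. For Item 2, the output on input $\varphi$ is already such a formula.

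For Item 1, use the input $\mathsf F(\#\wedge\mathsf Y\varphi^-)$, and let $\chi$ be the output. For non-empty $w$ without $\#$, the trace $w^-\#$ satisfies $\chi$ if and only if $w\models\varphi$. Evaluating the subformulae of $\chi$ from right to left on this trace amounts to running $\chi^-$ on $w$ from a fixed state. So $\chi^-$ determines $\mathcal L(\varphi)$. On infinite traces, use $w^-\#\emptyset^\omega$ instead.

Item 3 reduces to Item 1. At the first position, the pure past parts of the output can be simplified by replacing $\mathsf Y\alpha$ with $\bot$ and $\alpha\,\mathsf S\,\beta$ with $\beta$. ∎

## 8 Related and Future Work

*Translations.* The triply exponential bound of [10] passes through counter-free automata and the cascade decomposition of Maler and Pnueli [15]. See [8,9] for recent work on translating automata and cascades into formulae. Separation is due to Gabbay [11] and is surveyed in [13]. Oliveira and Rasga [17] obtained a doubly exponential bound for separating a fragment of the logic.

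Our construction avoids the deterministic automaton, but it borrows several ideas. Viewing temporal operators as reset automata, and splitting words at distinguished letters, are familiar from [15,20]. Word-valued expressions are in the spirit of streaming string transducers [2] and first-order list functions [7]. Charging depth to steps into the smaller operand is the light-edge argument of Sleator and Tarjan [19].

*Lower bounds.* Markey [16] proved the exponential lower bound for eliminating past operators. Artale et al. [6] proved exponential gaps in both directions between pure future and pure past formulae on finite traces. The counting in Section 7 is the argument behind the doubly exponential bounds on deterministic automata in [3,14].

Adler and Immerman [1] proved a factorial lower bound for CTL using formula-size games, which [12] recasts as a proof system. Section 6 uses a different method, based on minimal ideals, that handles *since* directly.

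*Future work.* The main remaining question is whether every formula of tree size $n$ has a pastification of tree size $2^{O(n)}$. Our lower bound does not decide this. Each formula $\ell_k$ uses $\ell_{k-1}$ several times, and this sharing is what lets an abort cancel the marks with larger names. It would also be interesting to extend Theorem 1 to time flows that are not discrete.

## References

1. M. Adler, N. Immerman. An $n!$ lower bound on formula size. *ACM Trans. Comput. Log.* 4(3), 2003.
2. R. Alur, P. Černý. Expressiveness of streaming string transducers. FSTTCS, 2010.
3. R. Alur, S. La Torre. Deterministic generators and games for LTL fragments. *ACM Trans. Comput. Log.* 5(1), 2004.
4. A. Artale, L. Geatti, N. Gigante, A. Mansutti, A. Mazzullo, A. Montanari. An optimal pastification algorithm for LTL[X,F] and LTL[X,G]. *Artificial Intelligence*, 2026.
5. A. Artale, L. Geatti, N. Gigante, A. Mazzullo, A. Montanari. A singly exponential transformation of LTL[X,F] into pure past LTL. KR, 2023.
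6. A. Artale, L. Geatti, N. Gigante, A. Mazzullo, A. Montanari. Succinctness issues for LTLf and safety and cosafety fragments of LTL. *Inf. Comput.* 302, 105262, 2025.
7. M. Bojańczyk, L. Daviaud, S. N. Krishna. Regular and first-order list functions. LICS, 2018.
8. U. Boker, K. Lehtinen, S. Sickert. On the translation of automata to linear temporal logic. FoSSaCS, 2022.
9. R. Borelli, D. Bresolin, L. Geatti, A. Montanari, M. Zavatteri. The Σ-chain product: a succinct model of automata (de)composition. arXiv:2607.16884, 2026.
10. G. De Giacomo, A. Di Stasio, F. Fuggitti, S. Rubin. Pure-past linear temporal and dynamic logic on finite traces. IJCAI, 2020.
11. D. Gabbay. The declarative past and imperative future. In *Temporal Logic in Specification*, LNCS 398, 1989.
12. L. Geatti, A. Mansutti, A. Montanari. Succinctness of cosafety fragments of LTL via combinatorial proof systems. FoSSaCS, 2024. Extended version: arXiv:2401.09860.
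13. I. Hodkinson, M. Reynolds. Separation: past, present, and future. In *We Will Show Them! Essays in Honour of Dov Gabbay*, 2005.
14. O. Kupferman, M. Y. Vardi. Model checking of safety properties. *Formal Methods Syst. Des.* 19(3), 2001.
15. O. Maler, A. Pnueli. Tight bounds on the complexity of cascaded decomposition of automata. FOCS, 1990.
16. N. Markey. Temporal logic with past is exponentially more succinct. *Bull. EATCS* 79, 2003.
17. D. Oliveira, J. Rasga. Revisiting separation: algorithms and complexity. *Logic J. IGPL* 29(3), 2021.
18. J.-É. Pin. *Varieties of Formal Languages*. Plenum, 1986.
19. D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.* 26(3), 1983.
20. T. Wilke. Classifying discrete temporal properties. STACS, 1999.
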